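\documentclass[12pt,reqno,oneside]{amsart}

\usepackage[totalwidth=16.5cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{case}{Case}
\theoremstyle{remark}
\newtheorem{example}[Definition]{Example}

\def\OO{{\mathcal O}}
\def\BB{{\mathcal B}}
\def\Or{{\mathrm O}}
\def\SO{{\mathrm{SO}}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\Z{{\mathbb Z}}

\begin{document}

\title{On the number of Seifert fibrations of a spherical 3-orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mecchia and Seppi showed that a closed Seifert fibered spherical three-orbifold has one, two, three or infinitely many inequivalent fibrations, and they listed the Seifert invariants for which each possibility occurs. We give a short proof which does not use the classification of the finite subgroups of $\SO(4)$. When the fibrations are finitely many, they come from invariant lines in two three-dimensional representations, and we count these lines by computing a determinant. The proof also corrects the original lists, from which some families are missing.
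\end{abstract}

\maketitle

\section{Introduction}

A \emph{Seifert fibration} decomposes a $3$-manifold into circles parametrized by a $2$-orbifold (see \cite{scott}). Bonahon and Siebenmann \cite{BS} extended this notion to $3$-orbifolds, and classified the fibrations by their base, their local invariants and their Euler number. To classify the orbifolds themselves, one must also know how many fibrations each of them carries. Here all $3$-orbifolds are closed, connected and oriented, and two fibrations are \emph{equivalent} if an orientation-preserving diffeomorphism sends the fibers of one to the fibers of the other.

For \emph{spherical} orbifolds, that is, for the quotients $S^3/G$ with $G<\SO(4)$ finite, this problem was treated by Mecchia and Seppi \cite[Theorem 1.1]{MS20}. They start from the list of the finite subgroups of $\SO(4)$, due to Threlfall and Seifert (see \cite{duval}), and refine it to a list up to fibration-preserving conjugacy. They then compare, family by family, the Seifert invariants computed in \cite{MS15}. The other orbifolds with several fibrations were later studied in \cite{MMS}.

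In this paper we obtain the count without any list of subgroups of $\SO(4)$ or of their invariants. The statement printed in \cite{MS20} turns out to need corrections, and we prove it in the corrected form below. We write a fibration as $(\BB;a_1/b_1,\dots,a_n/b_n;e)$, with cone points before corner points, and we omit the boundary invariant, which the other data determine. Since reversing the orientation changes the signs of $e\neq0$ and of the local invariants, we may assume $e<0$.

\begin{Theorem}\label{main}
Let $\OO$ be a closed spherical $3$-orbifold with a Seifert fibration of base $\BB$ and Euler number $e<0$.
\begin{enumerate}
\item If $\BB$ is $S^2(2,2,b)$, $D^2(;2,2,b)$, $D^2(2;b)$ or $D^2(b;)$ with $b\geq2$, or $\R P^2(b)$ with $b\geq1$, then $\OO$ has exactly \textbf{two} inequivalent fibrations, apart from the following cases. It has \textbf{infinitely many} for
\[\renewcommand{\arraystretch}{1.5}
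\begin{array}{ll}
(S^2(2,2,b);\frac02,\frac12,\frac{(b+1)/2}{b};-\frac1{2b}),\ \ (D^2(b;);\frac{(b+1)/2}{b};-\frac1{2b}),&b\text{ odd},\\
(D^2(;2,2,b);\frac02,\frac12,\frac{(b+1)/2}{b};-\frac1{4b}),&b\text{ odd},\\
(D^2(b;);\frac1b;-\frac1b),\ \ (\R P^2(b);\frac1b;-\frac1b),\\
(S^2(2,2,b);\frac02,\frac02,\frac1b;-\frac1b),\ \ (D^2(;2,2,b);\frac02,\frac02,\frac1b;-\frac1{2b})^\dagger,\\
(D^2(2;b);\frac02,\frac1b;-\frac1{2b})^\dagger,\ \ (D^2(2;);\frac02;-\frac12)^\dagger.
\end{array}
\]
It has exactly \textbf{three} for
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{ll}
(D^2(;2,2,b);\frac12,\frac12,\frac1b;-\frac1{2b}),\ \ (D^2(2;b);\frac12,\frac1b;-\frac1{2b}),\\
(S^2(2,2,b);\frac02,\frac12,\frac{1+b/2}{b};-\frac1b),\ \ (D^2(b;);\frac{1+b/2}{b};-\frac1b)^\dagger,&b\geq4\text{ even},\\
(D^2(;2,2,b);\frac02,\frac12,\frac{1+b/2}{b};-\frac1{2b})^\dagger,&b\geq4\text{ even},\\
(S^2(2,2,b);\frac02,\frac02,\frac2b;-\frac2b),\\
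(D^2(;2,2,b);\frac02,\frac02,\frac2b;-\frac1b)^\dagger,\ \ (D^2(b;);\frac2b;-\frac2b)^\dagger,&b\text{ odd},\\
(D^2(2;b);\frac02,\frac2b;-\frac1b)^\dagger,\ \ (\R P^2(b);\frac2b;-\frac2b)^\dagger,&b\text{ even},
\end{array}
\]
and also$^{\,\dagger}$ whenever $e\neq-\chi(\BB)$ and either $\BB=D^2(2;)$, or $\BB$ is $S^2(2,2,2)$ or $D^2(;2,2,2)$ and the three local invariants are not all equal.

\item If $\BB$ is $S^2(2,3,b)$ or $D^2(;2,3,b)$ with $b=3,4,5$, or $D^2(3;2)$, then the fibration of $\OO$ is \textbf{unique}, except that there are exactly \textbf{two} for
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{ll}
(D^2(;2,3,3);\frac12,\frac13,\frac13;-\frac1{12}),&(D^2(;2,3,4);\frac12,\frac13,\frac14;-\frac1{24}),\\
(D^2(;2,3,5);\frac12,\frac13,\frac15;-\frac1{60}),&(D^2(3;2);\frac13,\frac12;-\frac1{12})^\dagger,\\
(S^2(2,3,4);\frac02,\frac13,\frac34;-\frac1{12}),&(D^2(;2,3,4);\frac02,\frac13,\frac34;-\frac1{24})^\dagger,\\
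(S^2(2,3,3);\frac02,\frac23,\frac23;-\frac13),&(S^2(2,3,4);\frac02,\frac23,\frac24;-\frac16),\\
(S^2(2,3,5);\frac02,\frac23,\frac25;-\frac1{15}),&(D^2(;2,3,3);\frac02,\frac23,\frac23;-\frac16)^\dagger.
\end{array}
\]

\item If $\BB$ is $S^2(b_1,b_2)$ or $D^2(;b_1,b_2)$ with $b_1,b_2\geq1$, then $\OO$ has \textbf{infinitely many} inequivalent fibrations.
\end{enumerate}
\end{Theorem}

A dagger marks an entry which is absent, entirely or for some values of the parameters, from \cite[Theorem 1.1]{MS20} (we refer to the arXiv version). The bases $\R P^2$ and $D^2(3;2)$ are outside the scope of that statement, and the exception over $D^2(3;2)$ does appear in \cite[Section 5]{MS20}. The other daggers are corrections; Example \ref{example} gives counterexamples to the printed statement which can be checked directly. Every exception listed in \cite{MS20} is confirmed, with one proviso: $(S^2(2,2,2);\frac02,\frac02,\frac12;-\frac12)$ occurs there both with three and with infinitely many fibrations, and the second answer is the right one.

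Let us describe the method. The group $G$ acts on the two three-dimensional summands $V$ and $W$ of $\mathfrak{so}(4)$, and the invariant Hopf fibrations are the invariant lines in $V$ and in $W$. If $V$ and $W$ contain isomorphic invariant lines, there are infinitely many fibrations. Otherwise every fibration comes from a line, and each of $V$ and $W$ contributes at most two (Proposition \ref{count}). Given one fibration, the base describes $W$, while $V$ is described by a complex determinant $\delta$. All the exceptions in Theorem \ref{main} come from the equation $\delta^2=1$, or from three particular bases.

The description of Hopf fibrations by lines is classical, and Rastanawi and Rote \cite{RR} use it systematically to study finite subgroups of $\Or(4)$. Counting fibrations through invariant directions is also the approach taken for flat orbifolds in \cite{CDHT,MMS}. We rely on the basic theory of Seifert orbifolds, on the finite subgroups of $\Or(3)$, and on de Rham's rigidity theorem, all of which are used in \cite{MS20} as well. We use no result of \cite{MS15,MS19,MS20}.

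\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the background. In Section \ref{sec:lines} we count the fibrations of $S^3/G$ in terms of $V$ and $W$. In Section \ref{sec:invariants} we translate the count into Seifert invariants and prove Theorem \ref{main}.

\section{Fibered orbifolds and spherical orbifolds}\label{sec:prelim}

\subsection{Seifert invariants}\label{subsec:seifert}
We refer to \cite{BS,dunbar,BMP} for the facts in this subsection and the next. A Seifert fibration $\OO\to\BB$ is locally of the form $(D^2\times S^1)/F\to D^2/F$, where $F$ is a local group of $\BB$, acting diagonally and preserving the orientation. A cone or corner point with label $b$ has \emph{local invariant} $a/b$ if the element which rotates $D^2$ by $2\pi/b$ rotates $S^1$ by $-2\pi a/b$. The integer $a$ is defined modulo $b$ and need not be prime to $b$. A label $1$ denotes a point which is neither a cone point nor a corner point. We write $|\BB|$ for the underlying surface.

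\begin{itemize}
\item If $|\BB|$ has at most one boundary component, then the base, the local invariants and the Euler number determine the fibration up to equivalence.
\item Pulling the fibration back along a covering of $\BB$ of degree $n$ multiplies $e$ by $n$.
\item If $|\BB|$ has no boundary, then
\begin{equation}\label{sum}
e+\sum_\nu a_\nu/b_\nu\in\Z.
\end{equation}
\item If $|\BB|=S^2$, the invariants are computed as for manifolds. Remove one or more fibered solid tori, containing all the exceptional fibers, and choose a section of the remaining bundle, with boundary curves $s_\nu$. Write the meridians, multiplied by the singularity indices of the cores, as $b_\nu s_\nu+a_\nu f$, where $f$ is the fiber. Then the local invariants are $a_\nu/b_\nu$, and $e=-\sum a_\nu/b_\nu$.
\end{itemize}

We set $\BB_0=\BB$ if $\BB$ is orientable, and otherwise we let $\BB_0$ be its orientation double cover. We denote by $\OO_0\to\BB_0$ the pulled back fibration. In the second case a cone point of $\BB$ lifts to two cone points and a corner point lifts to one, with unchanged local invariants.

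\subsection{The base orbifolds}
Every Seifert fibration of a spherical orbifold has $\chi(\BB)>0$ and $e\neq0$ (see \cite{dunbar}). We associate to it the number
\[m=|e|/\chi(\BB).\]
We call $\BB$ \emph{elementary} if it is $S^2(b_1,b_2)$ or $D^2(;b_1,b_2)$ with $b_1,b_2\geq1$. The bad $2$-orbifolds are elementary, and so is $S^2/\Gamma$ whenever $\Gamma<\Or(3)$ fixes a point of $S^2$. The remaining orbifolds with $\chi>0$ are the quotients $S^2/\Gamma$ in Table \ref{bases}. For these, $\BB_0=S^2/\Gamma_0$ with $\Gamma_0=\Gamma\cap\SO(3)$. Recall that a finite subgroup of $\SO(3)$ is cyclic, dihedral or \emph{polyhedral} (tetrahedral, octahedral or icosahedral).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
$\BB$&$\BB_0$&$-I\in\Gamma$\\
\hline
$S^2(2,2,b)$, $S^2(2,3,b)$&$\BB$&never\\
$D^2(b;)$&$S^2(b,b)$&$b$ even\\
$\R P^2(b)$&$S^2(b,b)$&$b$ odd\\
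$D^2(;2,2,b)$&$S^2(2,2,b)$&$b$ even\\
$D^2(2;b)$&$S^2(2,2,b)$&$b$ odd\\
$D^2(;2,3,b)$&$S^2(2,3,b)$&$b=4,5$\\
$D^2(3;2)$&$S^2(2,3,3)$&always\\
\hline
\end{tabular}
\medskip
\caption{The non-elementary bases $\BB=S^2/\Gamma$, with $b$ as in Theorem \ref{main}.}\label{bases}
\end{table}

\subsection{Quaternions and rigidity}
Let $S^3$ be the unit sphere of $\HH=\C\oplus\C j$, oriented as the boundary of the ball in $\C^2$. Every element of $\SO(4)$ has the form $[l,r]\colon x\mapsto lx\bar r$, for a pair of unit quaternions which is unique up to a common sign. We let $V$ and $W$ be two copies of $\operatorname{Im}\HH$, on which $g=[l,r]$ acts by
\[g_V(u)=lu\bar l\qquad\text{and}\qquad g_W(u)=ru\bar r.\]
The orientation-reversing isometry $x\mapsto\bar x$ conjugates $[l,r]$ to $[r,l]$, and so exchanges $V$ and $W$.

De Rham's theorem \cite{derham50,derham64} states that two rotations of finite order which are conjugate by a diffeomorphism of the sphere are conjugate in the orthogonal group. We need the following oriented version. It is a special case of a theorem of Garc\'ia-Hern\'andez and Williams \cite{GW}. Their proof goes through the list of finite subgroups of $\Or(4)$, so we include one which does not. The use of real eigenvalues and of linking numbers also appears in \cite{GW}.

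\begin{Lemma}\label{rigid}
Let $G,G'<\SO(4)$ be finite. If there is an orientation-preserving diffeomorphism $S^3/G\to S^3/G'$, then $G$ and $G'$ are conjugate in $\SO(4)$.
\end{Lemma}

\begin{proof}
Lift the diffeomorphism to $\varphi\colon S^3\to S^3$. By de Rham's theorem the representations $g\mapsto g$ and $g\mapsto\varphi g\varphi^{-1}$ of $G$ have the same character. Hence some $A\in\Or(4)$ satisfies $\varphi g\varphi^{-1}=AgA^{-1}$ for all $g\in G$. Suppose $\det A=-1$. Then $h=A^{-1}\varphi$ reverses the orientation and commutes with $G$. It suffices to find an isometry with these two properties and compose $A$ with it.

We claim that every $g\in G$ has a real eigenvalue. If not, $g$ rotates two orthogonal great circles $C_1,C_2$ with orders $3\leq n_1\leq n_2$. Recall that a self-map of $S^1$ or $S^3$ commuting with a free orthogonal action of $\Z_n$ has degree $1$ modulo $n$. If $n_1=n_2$, this contradicts $\deg h=-1$. If $n_1<n_2$, then $h$ preserves $C_1$, which is the fixed set of $g^{n_1}$. Since $S^3\setminus C_1$ deformation retracts equivariantly to $C_2$, the same congruence shows that $h$ acts as the identity on $H_1(C_1)$ and on $H_1(S^3\setminus C_1)$. So $h$ preserves their linking pairing, and hence the orientation. This proves the claim.

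Now $lx\bar r=\pm x$ gives $l=\pm xr\bar x$, so $g_V$ and $g_W$ have the same trace for all $g\in G$. The representations $V$ and $W$ are therefore conjugate in $\Or(3)=\{\pm I\}\times\SO(3)$, hence in $\SO(3)$. After conjugating $G$ we have $l=\pm r$ for all $[l,r]\in G$, and then $x\mapsto\bar x$ commutes with $G$.
\end{proof}

\section{Fibrations and invariant lines}\label{sec:lines}

In this section $G$ is a finite subgroup of $\SO(4)$. We denote by $L$ and $R$ its images in $\SO(V)$ and $\SO(W)$, and we set
\[K=\{g_V: g\in G,\ g_W=I\}<L,\qquad K'=\{g_W: g\in G,\ g_V=I\}<R.\]
Computing in two ways the order of the image of $G$ in $L\times R$ gives
\begin{equation}\label{orders}
|K|\,|R|=|K'|\,|L|.
\end{equation}

\subsection{Hopf fibrations}\label{subsec:hopf}
A line $\R u\subset V$, with $|u|=1$, determines the \emph{Hopf fibration} of $S^3$ by the circles $\{e^{u\theta}x\}$. Its projection to $S^2\subset W$ is $p(x)=\bar xux$, and its Euler number is $-1$. An element $g\in\SO(4)$ sends the fibration of $\R u$ to that of $\R g_V(u)$. Thus $G$ preserves the fibration exactly when $g_V(u)=w(g)u$ for a character $w\colon G\to\{\pm1\}$. In this case $p(gx)=w(g)g_W(p(x))$, so $S^3/G$ inherits a Seifert fibration with base
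\begin{equation}\label{gamma}
\BB=S^2/\Gamma,\qquad\Gamma=\{w(g)g_W: g\in G\}.
\end{equation}
The base is orientable if and only if $w$ is trivial. The kernel $Z$ of $G\to\Gamma$ consists of the elements of $G$ of the form $[e^{u\theta},1]$, and the circle bundle $S^3/Z\to S^2$ has Euler number $-|Z|$. Hence $e=-|Z|/|\Gamma|$. As $\chi(\BB)=2/|\Gamma|$, we get
\begin{equation}\label{kernel}
|Z|=2m.
\end{equation}
Symmetrically, the invariant lines of $W$ give fibrations with $e>0$.

The next lemma is the usual geometrization of a Seifert fibration by means of a connection; compare \cite{scott}, \cite[Proposition 2.13]{BMP} and \cite[Lemma 5]{MS19}.

\begin{Lemma}\label{linear}
A Seifert fibration of $S^3/G$ with good base is equivalent to the one given by an invariant line of $V$ if $e<0$, and of $W$ if $e>0$.
\end{Lemma}

\begin{proof}
By symmetry assume $e<0$. Write the base as $S^2/\Gamma$ and pull the fibration back to $S^2$. We obtain a circle bundle $\pi\colon M\to S^2$ of Euler number $-n<0$, with an action of $\Gamma$ whose quotient is the given fibered orbifold. Parametrize the oriented fibers at constant speed for a $\Gamma$-invariant metric. Then $M$ is a principal bundle, and $\gamma\in\Gamma$ preserves or inverts the circle action according to the sign of $\det\gamma$.

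By averaging, choose a connection form $\alpha$ with $\gamma^*\alpha=(\det\gamma)\alpha$ for all $\gamma$. Its curvature differs from a constant multiple of the area form by an exact form $d\beta$. Averaging again, we can assume $\gamma^*\beta=(\det\gamma)\beta$. After subtracting $\pi^*\beta$ from $\alpha$, the curvature is constant.

A circle bundle with connection over $S^2$ is determined by its curvature. So $(M,\alpha)$ is isomorphic to the Hopf bundle $S^3/\Z_n$ with its standard connection. The round metric is $n^{-2}\alpha^2+\frac14\pi^*g_{S^2}$, which is $\Gamma$-invariant. The lifts to $S^3$ of the elements of $\Gamma$ thus form a finite group $G'<\SO(4)$ preserving a Hopf fibration, and the quotient is the given oriented fibered orbifold. By Lemma \ref{rigid}, $G'$ is conjugate to $G$ in $\SO(4)$.
\end{proof}

\subsection{The infinite case}

\begin{Definition}
The group $G$ is of \emph{lens type} if it acts by the same character on some invariant line of $V$ and on some invariant line of $W$.
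\end{Definition}

This property is invariant under conjugation in $\Or(4)$.

\begin{Proposition}\label{infinite}
The orbifold $S^3/G$ has a fibration with elementary base if and only if $G$ is of lens type. In this case it has infinitely many inequivalent fibrations.
\end{Proposition}

\begin{proof}
If $G$ acts by $w$ on a line of $V$ and on a line of $W$, then the group $\Gamma$ in \eqref{gamma} fixes the second line pointwise, so $S^2/\Gamma$ is elementary.

Conversely, suppose first that $S^3/G$ fibers over $S^2(b_1,b_2)$. By \eqref{sum} we can choose the integers $a_\nu$ so that $e=-a_1/b_1-a_2/b_2$. Since $e\neq0$, the vectors $v_1=(b_1,a_1)$ and $v_2=(-b_2,a_2)$ form a basis of $\R^2$. Let $t_1v_1+t_2v_2$ act on $S^3$ as $\operatorname{diag}(e^{2\pi it_1},e^{2\pi it_2})$, and let $A$ be the finite group by which $\Z^2$ acts. The torus $\R^2/\Z^2$ acts on $S^3/A$. A free orbit splits $S^3/A$ into two solid tori, whose meridians, multiplied by the singularity indices of the cores, are $v_1$ and $v_2$.

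Each primitive vector $f\in\Z^2$ parallel to neither $v_\nu$ defines a circle subgroup. Its orbits fiber $S^3/A$ over a sphere with labels $|\det(v_1,f)|$ and $|\det(v_2,f)|$. For $f=(0,1)$, a section with boundary curves $\pm(1,0)$ shows that, for a suitable orientation, the invariants are $a_1/b_1$, $a_2/b_2$ and $e$. Hence $S^3/A$ is diffeomorphic to $S^3/G$. As $f$ varies, we obtain infinitely many different bases.

If $S^3/G$ fibers over $D^2(;b_1,b_2)$, apply this construction to its double cover $\OO_0$, and adjoin to $A$ the complex conjugation $[j,j]$ of $\C^2$. This map inverts the torus. So it preserves all the above fibrations, and acts on each base as a reflection fixing the two labelled points. For $f=(0,1)$ the quotient has the same base, local invariants and Euler number as the given fibration. It is therefore diffeomorphic to $S^3/G$, and again there are infinitely many bases.

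In both cases, by Lemma \ref{rigid}, $G$ is conjugate in $\Or(4)$ to a group generated by elements $[e^{i\theta},e^{i\theta'}]$ and possibly $[j,j]$. Such a group acts by the same character on $\R i\subset V$ and on $\R i\subset W$.
\end{proof}

\subsection{The finite case}
Let $N_-$ and $N_+$ be the numbers of inequivalent fibrations of $S^3/G$ with $e<0$ and with $e>0$.

\begin{Proposition}\label{count}
If $G$ is not of lens type, then
\[N_-=\begin{cases}0&\text{if $L$ is polyhedral,}\\
2&\text{if $L\cong\Z_2$, or if $L\cong\Z_2^2$ and $|K|=2$,}\\
1&\text{otherwise.}\end{cases}\]
The same formula, with $R$ and $K'$ in place of $L$ and $K$, gives $N_+$.
\end{Proposition}

\begin{proof}
By Proposition \ref{infinite} all the bases are good. By Lemma \ref{linear} we only have to decide which invariant lines of $V$ give equivalent fibrations. Two lines certainly do if an element of $\SO(4)$ normalizing $G$ sends one to the other. A polyhedral group has no invariant line. A cyclic group of order at least $3$, or a dihedral group of order at least $6$, has exactly one. Three groups remain.

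If $L$ is trivial, the elements $[q,1]$ centralize $G$ and permute all lines transitively.

If $L\cong\Z_2$, we may take $\R i$ as its axis. The other invariant lines are those orthogonal to $i$. They are permuted transitively by the elements $[e^{i\theta},1]$, which centralize $G$. They give a non-orientable base, whereas $\R i$ gives an orientable one. So $N_-=2$.

If $L\cong\Z_2^2$, we may take $\R i$, $\R j$, $\R k$ as the invariant lines. If $K$ were trivial, $L$ would be a quotient of $R$. Then $R$ would be dihedral, and $V$ would contain all three of its characters of order two. One of them is the character of a principal axis of $R$ in $W$, so $G$ would be of lens type. Hence
\begin{equation}\label{Knontrivial}
L\cong\Z_2^2\quad\Longrightarrow\quad|K|\geq2.
\end{equation}
Say $K$ contains the half-turn about $\R i$, so that $[i,1]\in G$. Conjugation by $[e^{i\pi/4},1]$ fixes $[l,r]$ if $l\in\{\pm1,\pm i\}$, and sends it to $[il,r]$ if $l\in\{\pm j,\pm k\}$. Thus $[e^{i\pi/4},1]$ normalizes $G$, and it exchanges $\R j$ and $\R k$. If $|K|=4$, this applies to each axis, and $N_-=1$. If $|K|=2$, then \eqref{kernel} gives $m=2$ for $\R i$ and $m=1$ for $\R j$, so $N_-=2$.
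\end{proof}

\section{The count in terms of Seifert invariants}\label{sec:invariants}

Part (3) of Theorem \ref{main} is contained in Proposition \ref{infinite}. From now on $\BB$ is a base from Table \ref{bases} and $e<0$. By Lemma \ref{linear} we can assume that $\OO=S^3/G$ and that the fibration is given by the line $\R i\subset V$. We keep the notation $w$, $\Gamma$, $Z$ of Subsection \ref{subsec:hopf}.

We denote by $a_\nu/b_\nu$ the local invariants of $\OO_0$. Its Euler number is $-m\chi(\BB_0)$, so \eqref{sum} becomes
\begin{equation}\label{sum0}
\sum_\nu\frac{a_\nu}{b_\nu}\equiv m\chi(\BB_0)\pmod1,\qquad\text{where}\quad\chi(\BB_0)=\frac2{|\Gamma_0|}\equiv\sum_\nu\frac1{b_\nu}\pmod 1.
\end{equation}
Two bases impose a further restriction:
\begin{itemize}
\item[$(*)$] If $\BB=D^2(2;b)$, the two points of $\BB_0$ over the cone point have the same invariant. If $\BB=\R P^2(b)$, with invariant $a/b$, then $m$ is an integer congruent to $a$ modulo $b$, by \eqref{sum}.
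\end{itemize}

\subsection{The determinant}
The subgroup $G_0=\ker w$ consists of the elements $[l,r]\in G$ with $l\in\C$. These are unitary maps of $\C^2$, with determinant
\[\delta\colon G_0\to S^1,\qquad\delta([l,r])=l^2.\]
The group $G_0$ acts on $W$ through $\Gamma_0$. On $V=\R i\oplus\C j$, it fixes $i$ and multiplies $\C j$ by $\delta$. The elements of $G\setminus G_0$ reverse $i$ and act on $\C j$ as reflections. Let $d$ be the order of $\delta$. Then $L$ is cyclic of order $d$ if $\BB$ is orientable, and dihedral of order $2d$ otherwise.

By \eqref{gamma}, $R=\{(\det\gamma)\gamma:\gamma\in\Gamma\}$, and $g_W=I$ exactly when $g$ maps to $\pm I\in\Gamma$. If $m$ is an integer, the image of $Z$ in $L$ has order $m$, and hence
\begin{equation}\label{K}
|K|=m\ \text{ if }-I\notin\Gamma,\qquad|K|=2m\ \text{ if }-I\in\Gamma.
\end{equation}

\begin{Lemma}\label{det}
For an integer $t\geq1$, we have $\delta^t=1$ if and only if $t/m$ is an integer and $(t/m)a_\nu\equiv t\pmod{b_\nu}$ for all $\nu$. If $m=1$, then $\delta$ descends to $\Gamma_0$, and its value on a rotation by $2\pi/b_\nu$ over the $\nu$-th cone point is $e^{2\pi i(1-a_\nu)/b_\nu}$.
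\end{Lemma}

\begin{proof}
The group $G_0$ is generated by $Z$ and by the lifts $g$ of these rotations. The group $Z$ is generated by the scalar $e^{\pi i/m}$, whose determinant is $e^{2\pi i/m}$. So $\delta^t$ is trivial on $Z$ exactly when $t/m\in\Z$.

In suitable unitary coordinates, $g=\operatorname{diag}(\lambda,\lambda e^{2\pi i/b_\nu})$ and the fiber in question is $z_2=0$. Near this fiber $\bigl(z_2/z_1,(z_1/|z_1|)^{2m}\bigr)$ is a positively oriented fibered chart of $S^3/Z$. By the definition of the local invariant, $\lambda^{2m}=e^{-2\pi ia_\nu/b_\nu}$. For $t/m\in\Z$ we conclude that
\[\delta(g)^t=\lambda^{2t}e^{2\pi it/b_\nu}=e^{2\pi i(t-(t/m)a_\nu)/b_\nu}.\qedhere\]
\end{proof}

\begin{Lemma}\label{lens}
The group $G$ is of lens type if and only if $\delta^2=1$ and $G_0$ acts by $\delta$ on some line of $W$.
\end{Lemma}

\begin{proof}
The character $w$ does not occur in $W$, because $\Gamma$ fixes no point of $S^2$. So $G$ is of lens type exactly when $\C j$ and $W$ contain isomorphic invariant lines. This implies the stated condition.

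Conversely, assume that $\delta^2=1$ and that the subspace $W_\delta\subset W$ on which $G_0$ acts by $\delta$ is non-zero. If $G=G_0$, we are done. Otherwise $\C j$ is the sum of two invariant lines, whose characters $w'$ and $ww'$ extend $\delta$. Then $W_\delta$ is $G$-invariant, and $w'\otimes W_\delta$ is a representation of $G/G_0\cong\Z_2$. Hence $W_\delta$ contains $w'$ or $ww'$.
\end{proof}

\subsection{Fibrations with negative Euler number}\label{subsec:negative}
If $\delta^2\neq1$, then $G$ is not of lens type by Lemma \ref{lens}, and $N_-=1$ by Proposition \ref{count}. By Lemma \ref{det}, $\delta^2=1$ means that
\[m\in\{\tfrac12,1,2\}\qquad\text{and}\qquad(2/m)a_\nu\equiv2\pmod{b_\nu}\ \text{ for all }\nu.\]
For $m=1$ this says that each $a_\nu$ is congruent to $1$ or, if $b_\nu$ is even, to $1+b_\nu/2$. In the latter case we call the cone point \emph{twisted}. By \eqref{sum0} the number of twisted points is even, so it is $0$ or $2$. This leaves four cases.

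\begin{case}\label{case1}
$m=1/2$.
\end{case}
By \eqref{sum0}, $\sum a_\nu/b_\nu\equiv1/|\Gamma_0|$. So $|\Gamma_0|$ divides the least common multiple of the labels, and $\Gamma_0$ is not polyhedral. If $\BB_0=S^2(b,b)$, the two invariants are equal, so $b$ is odd and both are $\frac{(b+1)/2}{b}$. Then $\delta=1$. If $\BB_0=S^2(2,2,b)$, then $b$ is odd and the invariants are $\frac02,\frac12,\frac{(b+1)/2}{b}$. Then $d=2$, so $\delta$ is the only character of order two of the dihedral group $G_0\cong\Gamma_0$. In both situations $G_0$ acts by $\delta$ on the principal axis of $\Gamma_0$, and $G$ is \emph{of lens type}. By $(*)$, the base is $D^2(b;)$, $S^2(2,2,b)$ or $D^2(;2,2,b)$.

\begin{case}\label{case2}
$m=1$ and $a_\nu\equiv1$ for all $\nu$.
\end{case}
Here $\delta=1$. So $G$ is \emph{of lens type} exactly when $\Gamma_0$ fixes a point of $S^2$, that is, for $\BB=D^2(b;)$ and $\BB=\R P^2(b)$. For the other bases, $L$ is trivial if $\BB$ is orientable, and $L\cong\Z_2$ if not. Thus $N_-=2$ exactly for $D^2(;2,2,b)$, $D^2(2;b)$, $D^2(;2,3,b)$ and $D^2(3;2)$.

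\begin{case}\label{case3}
$m=1$, two points are twisted, and $a_\nu\equiv1$ at the third point, if there is one.
\end{case}
Here $d=2$, and $\delta=-1$ on the generating rotations over the twisted points. A rotation which reverses a line is a half-turn, so lens type requires both twisted points to have label $2$. Conversely, in that case $\Gamma_0$ is generated by two half-turns over these points, and it acts by $\delta$ on a line orthogonal to their axes. So $G$ is \emph{of lens type} exactly when $\OO_0$ has invariants $\frac02,\frac02$ or $\frac02,\frac02,\frac1b$. By $(*)$, the base is then $D^2(2;)$, $S^2(2,2,b)$, $D^2(;2,2,b)$ or $D^2(2;b)$.

Otherwise some twisted point has an even label $b\geq4$. By $(*)$, the base is $D^2(b;)$, $S^2(2,2,b)$, $D^2(;2,2,b)$, $S^2(2,3,4)$ or $D^2(;2,3,4)$. If it is orientable, then $L\cong\Z_2$. If not, then $L\cong\Z_2^2$, and $|K|=2$ by \eqref{Knontrivial} and \eqref{K}. Hence $N_-=2$ for all these bases.

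\begin{case}\label{case4}
$m=2$ and $a_\nu\equiv2$ for all $\nu$.
\end{case}
Here $d=2$, and $\delta$ is non-trivial on $Z$, which acts trivially on $W$. So $G$ is not of lens type. By Proposition \ref{count} and \eqref{K}, $N_-=2$ exactly when $-I\notin\Gamma$. By Table \ref{bases}, this happens for the orientable bases, for $D^2(b;)$ and $D^2(;2,2,b)$ with $b$ odd, for $\R P^2(b)$ and $D^2(2;b)$ with $b$ even, and for $D^2(;2,3,3)$.

\subsection{Fibrations with positive Euler number}\label{subsec:positive}
Suppose that $G$ is not of lens type. The group $R$ contains $\Gamma_0$ with index at most two, so it is polyhedral exactly when $\Gamma_0$ is. Therefore $N_+=0$ for the bases in part (2) of Theorem \ref{main}, and $N_+\geq1$ for those in part (1).

For $N_+=2$ we need $R\cong\Z_2$ or $R\cong\Z_2^2$. Then $\Gamma\subset\pm R$ consists of diagonal matrices in a suitable orthonormal basis. As $\Gamma$ fixes no point of $S^2$, the possibilities are $\BB=D^2(2;)$, with $R\cong\Z_2$, and $\BB=S^2(2,2,2)$ or $D^2(;2,2,2)$, with $R\cong\Z_2^2$. For all three, $m$ is an integer by \eqref{sum0}.

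For $D^2(2;)$, Proposition \ref{count} gives $N_+=2$. For the other two bases, \eqref{sum0} reads $a_1+a_2+a_3\equiv m\pmod2$. Thus the $a_\nu$ are all equal modulo $2$ if and only if they are all congruent to $m$. By Lemma \ref{det}, $d=m$ in this case, and $d=2m$ otherwise. By \eqref{orders} and \eqref{K},
\[|K'|=4|K|/|L|=4m/d.\]
So $N_+=2$ exactly when the local invariants are not all equal.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Only parts (1) and (2) remain. By Propositions \ref{infinite} and \ref{count}, there are infinitely many fibrations exactly when $G$ is of lens type. These groups were found in Cases \ref{case1}, \ref{case2} and \ref{case3}. With $e=-m\chi(\BB)$, they give the first list of part (1).

In all other cases the number of fibrations is $N_-+N_+$. We have $N_-=1$, except for the fibrations with $N_-=2$ found in Cases \ref{case2}, \ref{case3} and \ref{case4}. These form the second list of part (1) and the list of part (2). Since $N_+=0$ in part (2), that part is proved.

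In part (1), Subsection \ref{subsec:positive} gives $N_+=1$, except that $N_+=2$ over $D^2(2;)$, and over $S^2(2,2,2)$ or $D^2(;2,2,2)$ when the invariants are not all equal. By Subsection \ref{subsec:negative}, a fibration of one of these kinds comes from a group of lens type exactly when $m=1$, that is, when $e=-\chi(\BB)$. None of them is in the list with $N_-=2$. Hence those with $e\neq-\chi(\BB)$ have exactly three fibrations, and so do the members of that list. All the remaining orbifolds have two.
\end{proof}

We end by checking directly that the statement in \cite{MS20} has to be modified. The first two items below use only \eqref{gamma} and \eqref{kernel}.

\begin{example}\label{example}
Let $R<\SO(3)$ be finite, with a subgroup $R_1$ of index two. Let $G$ consist of the elements $g=[l,r]$ such that either $l\in\{\pm1,\pm i\}$ and $g_W\in R_1$, or $l\in\{\pm j,\pm k\}$ and $g_W\in R\setminus R_1$. The line $\R i\subset V$ gives a fibration with $m=2$ and $\Gamma=R_1\cup-(R\setminus R_1)$. The line $\R j\subset V$ gives one with $m=1$ and $\Gamma=\pm R$. (That such groups have two positions relative to the Hopf fibration is observed in \cite[Remark 4.3(2)]{MS20}.)
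\begin{itemize}
\item Let $R$ be octahedral and $R_1$ tetrahedral. Then $S^3/G$ fibers over $D^2(;2,3,3)$ with $e=-1/6$, and also over $D^2(;2,3,4)$. According to \cite[Theorem 1.1]{MS20}, the first fibration would be the only one.
\item Let $R\cong\Z_{2b}$ with $b$ even. Then $S^3/G$ fibers over $\R P^2(b)$ with $e=-2/b$, and over $D^2(2b;)$. The axis of $R$ in $W$ gives a third fibration, over $S^2(2,2,2)$. The same statement predicts two.
\item Let $R$ be dihedral and $R_1\cong\Z_b$. The first base is $D^2(;b,b)$, so there are infinitely many fibrations. The second is $D^2(;2,2,b)$ for $b$ even and $D^2(2;b)$ for $b$ odd. These are the parities missing from the corresponding entries of \cite[Theorem 1.1]{MS20}.
\end{itemize}
\end{example}

\end{document}
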